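\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Rare regions destroy the quantum critical point of disordered
itinerant ferromagnets in the large-$p$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The random-mass theory of itinerant quantum ferromagnets is analyzed,
without further approximations, in the limit of a large number $p$ of spin
components. The long-range interaction between spin fluctuations has been
believed to protect its critical point from rare regions. It is proved that
this interaction, together with spin conservation, instead makes the rare
regions order. For Gaussian disorder the system is ferromagnetic at every
distance $t_0$ from the nominal critical point. In three dimensions the
magnetization and the Curie temperature are at least $\exp(-Ct_0^{7/2})$ for
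large $t_0$. For bounded disorder the phase boundary depends only on the
support of the disorder distribution, and the entire Griffiths region is
ferromagnetic.
\end{abstract}
\maketitle

A disordered magnet that is nonmagnetic on average still contains
arbitrarily large patches whose local parameters favor order. These rare
regions make the free energy singular over a whole range of parameters, the
Griffiths region~\cite{Griffiths}. At thermal transitions the singularity is
very weak. At zero temperature each patch is infinitely extended in
imaginary time, and the consequences range from activated critical
behavior~\cite{Fisher} to the loss of the sharp transition~\cite{Vojta03}.
The outcome depends on how quickly a patch slows down with increasing size,
and on how strongly different patches are coupled.

For itinerant magnets this problem was taken up by Narayanan, Vojta, Belitz,
and Kirkpatrick~\cite{NVBK}. They found that rare regions destabilize the
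conventional critical fixed point of antiferromagnets (AFMs). For
ferromagnets (FMs) they concluded from power counting that the Gaussian
critical behavior of Ref.~\cite{KB} survives, owing to a long-range
interaction mediated by the diffusive electrons.

Later work showed that the symmetry matters. Landau damping freezes large
Ising droplets~\cite{MMS} and thereby smears the transition~\cite{Vojta03}.
With a continuous symmetry no finite droplet freezes. AFMs then have a
Griffiths phase~\cite{VS} and an infinite-randomness critical
point~\cite{HKV,DelMaestro}, and the FM transition has also been expected to
remain sharp~\cite{BKV,KB26}. Hoyos and Vojta~\cite{HV} showed that the
long-range interaction does not hinder the formation of a droplet, and that
spin conservation enhances its damping. They also noted that the coupling
between droplets becomes more important. Nozadze and Vojta~\cite{NV} found
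that a three-dimensional Heisenberg droplet of size $L$ relaxes at a rate
$\exp(-{\rm const}\,L^{3+a})$, with $a=2$ for diffusive electrons. Treating
the droplets as independent, they obtained a paramagnetic Griffiths phase
with singularities stronger than power laws.

Coupled rare regions have been studied in other settings. Oscillatory RKKY
couplings, which are not part of the order parameter theory, have been
argued to turn part of a Griffiths phase into a cluster glass~\cite{DM}. In
random quantum Ising models with power-law couplings, the decay exponent
bounds the dynamical exponent of the paramagnet~\cite{KJI}. For contact
processes and related percolation models, sufficiently long-lived rare
regions can eliminate the disordered phase altogether~\cite{AKN}.

In this Letter we prove that the FM action of Ref.~\cite{NVBK} has no
paramagnetic Griffiths region in the limit of a large number $p$ of order
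parameter components. The reason is simple. The density of regions of size
$L$ is exponentially small in $L^d$, and so is the power-law coupling
between neighboring ones. Their susceptibility is exponentially large in
$L^{d+a}$. Large regions therefore always lock together, although none of
them can order alone. The proof holds for a fixed realization of the
disorder and uses neither replicas nor a droplet ansatz. The large-$p$ limit
is the standard tool for continuous symmetry in this
field~\cite{VS,HKV,DelMaestro}. Since the power counting of
Ref.~\cite{NVBK} does not involve $p$, its prediction can be tested there.

Let us first define the model. We put the field $\boldsymbol\phi$ on a
periodic $d$-dimensional lattice whose side $N$ is a power of two, and write
\begin{align}
S={}&\frac T2\sum_{n}\sum_{x,y}\boldsymbol\phi_x(\omega_n)\cdot
 \Gamma_{xy}(\omega_n)\,\boldsymbol\phi_y(-\omega_n)\nonumber\\
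 &+\int_0^{1/T}\!d\tau\sum_x\Big[\frac{u}{4p}(\boldsymbol\phi_x^2)^2
 -\sqrt p\,h\,\phi^1_x\Big],\label{eq:S}\\
\Gamma(\omega)={}&t+\varepsilon+|\omega|K+\omega^2 .\label{eq:Gamma}
\end{align}
Here $u>0$, $\omega_n=2\pi nT$, and $t$ is a diagonal matrix of independent,
identically distributed masses $t_x$. With
$\kappa(q)=2\sum_i(1-\cos q_i)$, the other two operators are
\begin{equation}
\varepsilon(q)=\kappa^{\sigma/2}+\kappa,\qquad
K(q)=(\kappa+N^{-2})^{-a/2}.
\end{equation}
The $\omega^2$ term is an ultraviolet regulator, and $N^{-2}$ regularizes
the $q=0$ mode. We assume $0<\sigma<\min(d,2)$, $0<a\le2$, and $a<d$. The
vertex $t+|q|^{d-2}+q^2+|\omega|/q^2$ of Refs.~\cite{NVBK,KB} in $d=3$
corresponds to $\sigma=1$, $a=2$. Below, $C$ and $c$ are positive constants
that do not depend on $N$, $T$, $h$, the size $L$ of a region, or the
realization of the disorder.

In real space $(\varepsilon\varphi)_x=\sum_{y\ne x}J_{xy}
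(\varphi_x-\varphi_y)$, with
\begin{equation}
J_{xy}\ge c\,|x-y|^{-d-\sigma},\qquad
\varepsilon_{xx}\le J_0<\infty .\label{eq:J}
\end{equation}
This follows from
$\kappa^{\sigma/2}\propto\int_0^\infty ds\,s^{-1-\sigma/2}(1-e^{-s\kappa})$,
since the random walk kernel $(e^{-s\kappa})_{xy}$ is positive, and exceeds
$cs^{-d/2}$ for $s\ge|x-y|^2$.

For $p\to\infty$ the saddle point is exact. It is given by local masses
$\lambda_x$ for which $H=\varepsilon+\lambda$ is positive definite and
\begin{subequations}\label{eq:saddle}
\begin{align}
&Hm=h\mathbf 1,\qquad G(\omega)=(H+|\omega|K+\omega^2)^{-1},\\
&\lambda_x=t_x+uv_x,\qquad v_x=m_x^2+T\sum_nG_{xx}(\omega_n),
\end{align}
\end{subequations}
where $m_x=\langle\phi^1_x\rangle/\sqrt p$ and $\mathbf 1$ is the constant
vector. For $T,h>0$ there is exactly one solution. Indeed,
Eqs.~(\ref{eq:saddle}) are the stationarity conditions of
\[
T\sum_n\Tr\ln G(\omega_n)^{-1}-h^2\,\mathbf 1\!\cdot\!H^{-1}\mathbf 1
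-\frac1{2u}\sum_x(\lambda_x-t_x)^2 ,
\]
with a $\lambda$-independent constant subtracted. This function is strictly
concave, and it tends to $-\infty$ at infinity and at the boundary of the
set $H>0$. Since $H$ is positive definite with negative off-diagonal
elements, all $m_x$ are positive.

Let $M(T,h)$ be the lower limit, as $N\to\infty$, of the disorder average of
$N^{-d}\sum_xm_x$, and let $M(T)=\liminf_{h\downarrow0}M(T,h)$. We call the
system \emph{ferromagnetic} if there are $T_*,M_*>0$ such that
$M(T)\ge M_*$ for all $0<T\le T_*$. This requires both a nonzero Curie
temperature and order that persists as $T\to0$. The critical point of the
clean system is
\begin{equation}
t_c^0=-u\int\frac{d\omega}{2\pi}\int\frac{d^dq}{(2\pi)^d}\,
\frac1{\varepsilon+|\omega|\kappa^{-a/2}+\omega^2}.
\end{equation}
We will establish two results.

(I) \emph{If the distribution of $t_x$ is unbounded from below, the system
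is ferromagnetic. For a Gaussian distribution with mean $t_0$ and fixed
variance $\Delta$, as in Ref.~\cite{NVBK}, this is so for every $t_0$. For
large $t_0$ one can take}
\begin{equation}
T_*=M_*=\exp(-Ct_0^{2+d/a}),\label{eq:tail}
\end{equation}
\emph{while $M(T)\le\exp(-ct_0^2)$.}

Now suppose that the distribution has a compact support $\Sigma$. We say
that $\Sigma$ \emph{admits order} if there is a $\mu>0$ with the following
property. For every $\zeta>0$ there are $T',h'\in(0,\zeta]$ such that, on
each sufficiently large lattice, some arrangement of masses from $\Sigma$
has $N^{-d}\sum_xm_x\ge\mu$ at $(T',h')$. The arrangement may be
arbitrarily improbable.

(II) \emph{If $\Sigma$ admits order, the system is ferromagnetic. Otherwise
$M(T,h)\to0$ as $(T,h)\to(0,0)$. The first case occurs whenever
$\min\Sigma<t_c^0$, and hence throughout the Griffiths region.}

Both results rest on a criterion for order. For a cutoff $0<\omega_0\le1$,
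define the positive semidefinite matrix
\begin{equation}
W=mm^{\sf T}+T\sum_{|\omega_n|\le\omega_0}G(\omega_n),\qquad s_x=W_{xx}.
\end{equation}
We call $s_x$ the slow weight of the site $x$. It does not distinguish
static order from slow fluctuations. Divide the lattice into dyadic cubes,
those of level $k$ having side $2^k$. Fix $L=2^j\ge2$ and $\theta,s_*>0$. An
\emph{island} is a cube of side $L$ with at least $\theta L^d$ sites that
have $s_x\ge s_*$. The criterion reads as follows.

\emph{Suppose that at least a fraction $\rho$ of the cubes of side $L$ are
islands, and that $N\ge4L$ and $h\theta\rho N^d\ge2$. Then there is a set
$\Omega$ of at least $\theta\rho N^d/2$ sites on which}
\begin{subequations}\label{eq:crit}
\begin{align}
m_x^2&\ge\min\{1,\ s_*-C_\theta R\},\\
R&=\omega_0+T\rho^{-2}+L^{-d-a}\ln(L/\rho).
\end{align}
\end{subequations}
\emph{The constant $C_\theta$ depends only on $\theta$, $d$, $\sigma$, and
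$a$.}

To prove this we may take $\rho$ to be the actual fraction. We first discard
poorly connected sites. Mark all sites in islands that have $s_x\ge s_*$.
Put $b_k=(k+1)^{-2}+\delta_{kj}$, so that $\sum_kb_k<3$, and give each cube
of level $k$ the quota
\begin{equation}
\nu_k=\frac\theta6\,b_k\,2^{kd}\times
\begin{cases}1,&k\le j,\\ \rho,&k>j.\end{cases}
\end{equation}
As long as some cube contains marked sites, but fewer than its quota, unmark
all of them. Each cube is emptied at most once. For $k\le j$ only the
$\rho N^d2^{-kd}$ cubes inside islands are affected. Every level thus loses
at most $\theta\rho b_kN^d/6$ sites. The remaining set $\Omega$ has
$|\Omega|\ge\theta\rho N^d/2$, and every cube that meets $\Omega$ fulfills
its quota.

Let $o$ be a site of $\Omega$ at which $m$ is smallest. If $m_o\ge1$ we are
done, so assume $m_o<1$. The vector $\psi=m/m_o$ is positive everywhere, is
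at least $1$ on $\Omega$, and has $\psi_o=1$. Writing an arbitrary real
vector as $\varphi_x=\psi_x\eta_x$ and using $H\psi=(h/m_o)\mathbf 1$, we
obtain the familiar ground state representation
\begin{align}
{\cal E}\equiv\varphi\cdot H\varphi
={}&\frac12\sum_{x,y}J_{xy}\psi_x\psi_y(\eta_x-\eta_y)^2\nonumber\\
&+\frac h{m_o}\sum_x\psi_x\eta_x^2 .\label{eq:gs}
\end{align}
The unknown masses $\lambda_x$ have dropped out, and ${\cal E}$ is the
energy of a resistor network. The connection between such networks and
magnetic order goes back to work on spin models on graphs~\cite{BCV}, and
the dyadic estimate that follows is in the spirit of Ref.~\cite{Dyson}.

Let $\alpha$ and $\alpha'$ be probability vectors supported in a common set
of diameter $r$. Jensen's inequality and Eqs.~(\ref{eq:J}) and
(\ref{eq:gs}) give
\begin{align}
(\alpha\cdot\eta-\alpha'\cdot\eta)^2
&\le\sum_{x,y}\alpha_x\alpha'_y(\eta_x-\eta_y)^2\nonumber\\
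&\le Cr^{d+\sigma}\Big\|\frac\alpha\psi\Big\|_\infty
\Big\|\frac{\alpha'}\psi\Big\|_\infty{\cal E}.\label{eq:link}
\end{align}
Let $Q_k$ be the cube of level $k$ that contains $o$, and let $\alpha_k$ be
uniform on $\Omega\cap Q_k$. Then $\alpha_0\cdot\eta=\varphi_o$ and
$\|\alpha_k/\psi\|_\infty\le1/\nu_k$. For $k<j$, Eq.~(\ref{eq:link}) yields
\begin{equation}
|\alpha_k\cdot\eta-\alpha_{k+1}\cdot\eta|
\le\frac C\theta\,(k+2)^2\,2^{-k(d-\sigma)/2}\sqrt{\cal E}.\label{eq:step}
\end{equation}
For $k\ge j$ the same bound holds with an extra factor $1/\rho$. These
bounds are summable since $\sigma<d$. At the top level $\alpha_k$ is uniform
on $\Omega$, and the last term of Eq.~(\ref{eq:gs}) gives
$(\alpha_k\cdot\eta)^2\le{\cal E}/(h|\Omega|)\le{\cal E}$. Summing over all
levels, and allowing $C_\theta$ to change from line to line, we find
\begin{equation}
\varphi_o^2\le C_\theta\,\rho^{-2}\,{\cal E}.\label{eq:A}
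\end{equation}

A second bound results if we stop at level $j$ and use the damping. Let $f$
equal $L^{-d}$ on $Q_j$ and fall linearly to zero over a distance $L$. Then
$f\cdot\psi\ge\nu_jL^{-d}\ge\theta/6$. The probability vector
$\alpha_x=f_x\psi_x/(f\cdot\psi)$ satisfies
\[
\|\alpha/\psi\|_\infty\le6L^{-d}/\theta,\qquad
\alpha\cdot\eta=(f\cdot\varphi)/(f\cdot\psi).
\]
Hence $(\alpha_j\cdot\eta-\alpha\cdot\eta)^2\le C_\theta{\cal E}$ by
Eq.~(\ref{eq:link}). Furthermore, $f\cdot f\le CL^{-d}$ and
$f\cdot\kappa f\le CL^{-d-2}$. With $y^{a/2}\le L^{-a}(1+L^2y)$ this gives
$f\cdot K^{-1}f\le CL^{-d-a}$, so that
\begin{equation}
(f\cdot\varphi)^2\le CL^{-d-a}\,\varphi\cdot K\varphi .\label{eq:damp}
\end{equation}
This is the enhanced damping of Refs.~\cite{HV,NV}, in the form of an
inequality that holds for all fluctuations. Adding the steps (\ref{eq:step})
with $k<j$, we have
\begin{equation}
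\varphi_o^2\le C_\theta\big[{\cal E}+L^{-d-a}\,\varphi\cdot K\varphi\big].
\label{eq:B}
\end{equation}

Now $G_{oo}$ is the maximum of $\varphi_o^2/(\varphi\cdot G^{-1}\varphi)$.
Equations (\ref{eq:A}) and (\ref{eq:B}) therefore imply
\begin{equation}
G_{oo}(\omega)\le C_\theta\big[1+\min\{\rho^{-2},\,L^{-d-a}/|\omega|\}\big].
\label{eq:G}
\end{equation}
The right-hand side decreases with $|\omega|$, so the sum over nonzero
Matsubara frequencies is bounded by the corresponding integral. With
$b=L^{-d-a}$ one has
\[
\int_0^1d\omega\,\min\{\rho^{-2},b/\omega\}=b\,[1+\ln(\rho^{-2}/b)] .
\]
The zero frequency contributes at most $C_\theta T\rho^{-2}$. Thus
$s_*\le s_o\le m_o^2+C_\theta R$, which proves Eq.~(\ref{eq:crit}).

Result (I) follows quickly. Let $w>0$ be the probability that $t_x\le-A$,
and take $\omega_0=1$ and $T\le1$. At such a site $H_{xx}>0$ requires
$uv_x\ge A-J_0$. Since $G(\omega)\le\omega^{-2}$, the frequencies above $1$
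contribute less than $3$ to $v_x$. A cube that consists of such sites is
therefore an island with $\theta=1$ and $s_*=(A-J_0)/u-3$, whatever its
surroundings. With probability tending to one as $N\to\infty$, the fraction
of these cubes is at least $\rho=w^{L^d}/2$. For $T\le\rho^2$ we then have
\begin{equation}
R\le3+L^{-a}\ln(1/w).\label{eq:R}
\end{equation}

Let $L\ge2$ be the smallest power of two with
$L^a\ge(2uC_1/A)\ln(1/w)$, where $C_1$ is $C_\theta$ at $\theta=1$. Then
$s_*-C_1R\ge1$ as soon as $A\ge2J_0+2u(4+3C_1)$. Consequently
$M(T,h)\ge\rho/2$ for all $h>0$ and $T\le\rho^2$, and the system is
ferromagnetic. For Gaussian disorder and large $t_0$ we choose $A=t_0$. Then
$\ln(1/w)\le Ct_0^2$ and $L^a\le Ct_0$, which gives Eq.~(\ref{eq:tail}).

For the upper bound in (I), note that $m\cdot Hm=h\sum_xm_x$ implies
$\sum_x(t_xm_x^2+um_x^4)\le h\sum_xm_x$. Also,
\[
\tfrac12t_0m_x^2\le t_xm_x^2+um_x^4+(\tfrac12t_0-t_x)_+^2/4u .
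\]
The average of the last term is at most $Ce^{-t_0^2/8\Delta}$. Averaging and
letting $h\to0$ gives $M(T)\le e^{-ct_0^2}$.

We now turn to bounded disorder. Deep wells are no longer available, and we
must show that a weakly ordered patch keeps its slow weight in an arbitrary
environment. From here on $T,h\le1$, and constants may depend on $\Sigma$.

We begin with an a priori bound. For $\omega\ne0$ we have
$G\le(|\omega|K)^{-1}$, so the Schwarz inequality gives
$|\omega|\,|(KG)_{xx}|\le[K_{xx}(K^{-1})_{xx}]^{1/2}$. This is bounded
uniformly in $N$, because $a<d$. Since $HG=1-|\omega|KG-\omega^2G$, it
follows that $(HG)_{xx}\le C$ at all frequencies, and hence
\begin{equation}
(HW)_{xx}\le hm_x+C(T+\omega_0).\label{eq:virial}
\end{equation}
Take $\omega_0=1$, and let $x$ maximize $s_x$. Then $W_{yx}\le s_x$ for all
$y$, so that $(HW)_{xx}\ge\lambda_xs_x\ge(t_x+us_x)s_x$. Together with
$m_x\le\sqrt{s_x}$, Eq.~(\ref{eq:virial}) bounds $s_x$. Thus $m_x$,
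$|\lambda_x|$, $v_x$, and $|W_{xy}|$ are bounded by a constant $C_0$, for
all sites and all cutoffs.

Next consider two solutions of Eqs.~(\ref{eq:saddle}) on the same lattice,
with parameters $(t,T,h)$ and $(t',T',h')$. Assume that
$T,T',h,h'\le\zeta$, and that $|t_x-t'_x|\le\zeta$ on a cube $B$ of side
$L\le N/4$. Outside $B$ the masses are arbitrary elements of $\Sigma$. Let
$o(1)$ denote quantities that vanish as $\zeta\to0$ and $L\to\infty$ at
fixed frequency cutoffs, uniformly in $N$ and in the masses. We claim that,
for every fixed $\omega_0$,
\begin{equation}
L^{-d}\sum_{x\in B}|s_x-s'_x|=o(1).\label{eq:stable}
\end{equation}

Let $\Pi$ project onto $B$, let $\bar\Pi=1-\Pi$, and denote the
Hilbert-Schmidt norm by $\|\cdot\|_2$. We need two surface estimates. The
weights $|\sum_{x\in B}e^{ikx}|^2/(NL)^d$ form a probability distribution of
wave vectors $k$, under which $\kappa(k)$ has the mean $2d/L$. It therefore
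concentrates at $k=0$. The mean of $\varepsilon(k)$ gives the first
estimate,
\begin{equation}
\sum_{x\in B,\,y\notin B}J_{xy}=o(1)L^d .\label{eq:surf1}
\end{equation}

For the second, fix $\omega_1>0$ and let
$G_0=(\varepsilon+|\omega|K+\omega^2)^{-1}$. As a function of $q$, $G_0$ is
bounded and equicontinuous, uniformly in $N$ and in $|\omega|\ge\omega_1$.
In Fourier space, $L^{-d}\|[\Pi,G_0]\|_2^2$ is the mean of
$|G_0(q+k)-G_0(q)|^2$ over uniform $q$ and the above distribution of $k$, so
it is $o(1)$. Moreover,
\[
[\Pi,G']=(1-G'\lambda')\,[\Pi,G_0]\,(1-\lambda'G'),
\]
and the outer factors have norm at most $1+C_0/\omega_1^2$. Hence, uniformly
for $|\omega|\ge\omega_1$,
\begin{equation}
\|\Pi G'\bar\Pi\|_2=o(1)L^{d/2}.\label{eq:surf2}
\end{equation}

Put $\delta=\lambda-\lambda'=H-H'$, and split $v_x=s_x+r_x$ at the cutoff
$\omega_1\le1$. For the slow part, $H'>0$ and $W\ge0$ imply
\begin{align}
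\sum_{x\in B}\delta_xs_x&\le\Tr(\Pi H\Pi W)\nonumber\\
&=\sum_{x\in B}(HW)_{xx}+\sum_{x\in B,\,y\notin B}J_{xy}W_{yx}\nonumber\\
&\le[C\omega_1+o(1)]L^d ,\label{eq:slow}
\end{align}
by Eqs.~(\ref{eq:virial}) and (\ref{eq:surf1}). Exchanging the two solutions
gives the same bound for $-\sum_{x\in B}\delta_xs'_x$.

For the fast part, $G_{xx}(\omega)$ decreases with $|\omega|$. Thus $r_x$
differs from $\int_{|\omega|>\omega_1}(d\omega/2\pi)\,G_{xx}(\omega)$ by at
most $2T/\omega_1^2$, and likewise for $r'_x$. At equal frequencies
$G-G'=-G'\delta G$. With the symmetric matrix $X=\Pi\delta$ we get
\begin{align}
\Tr X(G-G')&=-\Tr(XG'XG)-\Tr(XG'\bar\Pi\delta G)\nonumber\\
&\le C\,\|\Pi G'\bar\Pi\|_2\,L^{d/2}\omega^{-2},
\end{align}
since $\Tr(XG'XG)\ge0$ and $\|G\Pi\|_2\le L^{d/2}\omega^{-2}$. Integrating
over $\omega$ and using Eq.~(\ref{eq:surf2}), we obtain
$\sum_{x\in B}\delta_x(r_x-r'_x)\le o(1)L^d$.

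We add the slow and the fast parts and insert
$u(v_x-v'_x)=\delta_x-(t_x-t'_x)$. This yields
$L^{-d}\sum_{x\in B}\delta_x^2\le C\omega_1+o(1)$, with $C$ independent of
$\omega_1$. Since $\omega_1$ is arbitrary,
\begin{equation}
\|X\|_2=o(1)L^{d/2}.
\end{equation}
In particular, the mean of $|v_x-v'_x|$ over $B$ is $o(1)$. Finally, for
$|\omega|\ge\omega_0$,
\begin{align*}
\sum_{x\in B}|G_{xx}-G'_{xx}|&\le\|\Pi G'\delta\|_2\,\|G\Pi\|_2\\
&\le\Big(\frac{\|X\|_2}{\omega_0^2}+C\|\Pi G'\bar\Pi\|_2\Big)
\frac{L^{d/2}}{\omega^2}.
\end{align*}
The fast parts at the cutoff $\omega_0$ thus also agree in the mean up to
$o(1)$. Subtracting them from $v_x$ and $v'_x$ proves
Eq.~(\ref{eq:stable}).

We can now prove (II). If $M(T,h)$ does not tend to zero, then $\Sigma$
admits order by definition. Conversely, suppose that $\Sigma$ admits order.
We fix the parameters in the following sequence. First put $s_*=\mu^2/4$ and
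$\theta=\mu^2/4C_0$. Then choose $\omega_0$ with $C_\theta\omega_0\le s_*/4$.
Then choose $\zeta$ and $L_0$ such that the left-hand side of
Eq.~(\ref{eq:stable}) is at most $\mu^2/2$ for all $L\ge L_0$. Since
$\Sigma$ is the compact support of the distribution,
\[
w=\inf_{t'\in\Sigma}{\rm Prob}\,(|t_x-t'|<\zeta)>0 .
\]
Put $\rho=w^{L^d}/2$, and choose $L\ge L_0$ so large that
$C_\theta L^{-d-a}\ln(L/\rho)\le s_*/4$. This is possible because $a>0$.
Finally let $T_*=\min\{\zeta,\,s_*\rho^2/4C_\theta\}$.

On every large lattice the ordered arrangement $t'$ contains a cube of side
$L$ on which the mean of $m'_x$ is at least $\mu$. The mean of $s'_x$ on it
is then at least $\mu^2$. Each cube of the random system reproduces the
masses of this cube to within $\zeta$, independently and with probability at
least $w^{L^d}$. For such a cube we apply Eq.~(\ref{eq:stable}) to a
translate of the primed solution. For $T\le T_*$ and $h\le\zeta$, the mean
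of $s_x$ is at least $\mu^2/2$. As $s_x\le C_0$, the cube is an island. With
probability tending to one the fraction of islands is at least $\rho$.
Equation (\ref{eq:crit}) then gives $m_x^2\ge\min\{1,s_*/4\}$ on $\Omega$,
and the system is ferromagnetic.

It remains to treat $t_1=\min\Sigma<t_c^0$. Take $t'_x\equiv t_1$. By
uniqueness the solution is homogeneous, with $\lambda'=h'/m'>0$. The mode
$q=\omega=0$ contributes $T'm'/(h'N^d)$ to $v'$, which vanishes as
$N\to\infty$. For all other modes $G'\le G_0$, and in this limit they
contribute at most $-t_c^0/u+CT'$. The condition $\lambda'>0$ thus gives
$\liminf_Num'^2\ge t_c^0-t_1-CT'$. So $\Sigma$ admits order, and the proof
of (II) is complete.

As an example, take a two-valued distribution in which a mass $t_1<t_c^0$
has the concentration $w\le1/2$. The above choice is
$L^a\propto\ln(1/w)$, so the magnetization and the Curie temperature are at
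least $\exp[-C(\ln1/w)^{1+d/a}]$. No concentration is too small to produce
order.

We conclude that at $p=\infty$ the FM quantum critical point is not stable
against rare regions. With Gaussian disorder there is no zero-temperature
transition at all. With bounded disorder the onset of order is set by the
most favorable arrangement of the masses, however unlikely it is. This is
the hallmark of a smeared transition, and here it occurs for a continuous
symmetry. The magnetization in the tail is exponentially small, so it is
missed by an expansion in powers of the disorder. For weak disorder the
Gaussian fixed point may still describe a broad crossover.

The proof also shows why AFMs behave differently. Their order parameter is
not conserved, so $a=0$, and large islands gain nothing in
Eq.~(\ref{eq:R}). They also lack the power-law coupling behind
Eq.~(\ref{eq:A}). There is thus no conflict with the Griffiths phase of
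Ref.~\cite{VS}. In FMs, the two features that distinguish them from AFMs are
the ones that produce the order.

We close with a remark on the scope of these results. For the lower bounds
in (I) the damping enters only through Eq.~(\ref{eq:damp}). They are
unchanged if $|\omega|K$ is replaced by the full diffusive form
$|\omega|/(|\omega|+\kappa)$, which merely adds a constant to
Eq.~(\ref{eq:G}). We have not shown that the exponent $2+d/a$ is optimal. We
have taken the quartic vertex to be local, and have not included its soft-mode
singularities~\cite{KB}, spin-flip scattering, or RKKY oscillations. Most
importantly, we have taken $p\to\infty$ first. For finite $p\ge2$ the
relaxation rate of Ref.~\cite{NV} again lies far below the coupling between
neighboring islands when $L$ is large, so we expect the same conclusion for
Heisenberg FMs. That expectation is a scaling argument, and we have not
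proved it.

\end{document}
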